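\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Fam}{\mathfrak{H}_{d,k}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Counting hypergraph matchings beyond the uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider matchings with activity $\lambda$ in hypergraphs whose edges have size at most $d+1$ and whose degrees are at most $k+1$. Song, Yin and Zhao gave an FPTAS for the partition function below the hypertree uniqueness threshold $\lambda_c=\frac{d^d}{k(d-1)^{d+1}}$, and proved hardness above roughly $2\lambda_c$. They left open whether hardness begins at $\lambda_c$, as it does for the hardcore model ($k=1$).

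We show that it does not, for any $d,k\ge2$, unless NP$=$RP. On every such hypergraph, if $\lambda\le1.002\lambda_c$, the Glauber dynamics mixes in $O(n\log n)$ steps, where $n$ is the number of edges, and the partition function has an FPRAS. For large $d$ and $k$ this holds up to $1.06\lambda_c$. No assumption is made on girth, codegrees or spectrum. In particular, there is an FPRAS for the number of matchings in $3$-uniform hypergraphs of maximum degree $5$. The proof follows positive and negative influences separately through the tree recursion. This gives spectral independence $O(\delta^{-1/2})$ at activity $(1-\delta)\lambda_c$, which is small enough for a trickle-down argument to cross the threshold.

For even $k$ and $d\to\infty$, we also lower the hardness threshold from $2\lambda_c$ to $(\frac{2k+2}{k+2}+o(1))\lambda_c$. The exact computational threshold remains open.
\end{abstract}

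\section{Introduction}

For the two classical packing models of statistical physics, the complexity of approximate counting can be read off from an infinite tree. The \emph{hardcore model} gives weight $\lambda^{|I|}$ to each independent set $I$ of a graph. On the $(d+1)$-regular tree its Gibbs measure is unique exactly when $\lambda\le d^d/(d-1)^{d+1}$. On graphs of maximum degree $d+1$, the partition function has an FPTAS below this value~\cite{Weitz}, and above it has no FPRAS unless NP$=$RP~\cite{Sly,SlySun,GSV}. The \emph{monomer-dimer model} weights the matchings of a graph in the same way. It has no phase transition~\cite{HL}, and it can be approximated at every activity~\cite{JS,BGKNT}.

Both are cases of \emph{hypergraph matchings}. A matching of a hypergraph $\HH=(V,E)$ is a set of pairwise disjoint edges. The partition function and the Gibbs distribution at activity $\lambda>0$ are
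\[
Z_\lambda(\HH)=\sum_{M\text{ matching}}\lambda^{|M|},\qquad \mu(M)=\frac{\lambda^{|M|}}{Z_\lambda(\HH)}.
\]
Let $\Fam$ be the family of finite hypergraphs with edges of size at most $d+1$ and degrees at most $k+1$. Parallel edges are allowed. The case $d=1$ is the monomer-dimer model, and the case $k=1$ is the hardcore model on graphs of maximum degree $d+1$.

Song, Yin and Zhao~\cite{SYZ} proved that the uniqueness threshold of the $(d+1)$-uniform $(k+1)$-regular hypertree is
\[
\lambda_c=\frac{d^d}{k(d-1)^{d+1}}.
\]
On $\Fam$ they obtained an FPTAS for $Z_\lambda$ when $\lambda<\lambda_c$, a PTAS for $\log Z_\lambda$ when $\lambda=\lambda_c$, and hardness of approximation when $\lambda>\frac{k}{\lfloor(k+1)/2\rfloor}\lambda_c$. They examined whether hardness could be brought down to $\lambda_c$ and found an obstacle to the usual gadgets: for $k\ge2$, the symmetry of the extremal measures on the hypertree is not a local limit of finite hypergraphs. This left the complexity undecided throughout the gap.

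\paragraph*{Our results.}
We show that the tractable range extends past $\lambda_c$ for every $d,k\ge2$, by a factor bounded away from $1$.

\begin{theorem}\label{thm:main}
Let $d,k\ge2$ and $0<\lambda\le1.002\,\lambda_c$. Then:
\begin{itemize}
\item on every $\HH\in\Fam$ with $n$ edges, the Glauber dynamics is within total variation distance $\varepsilon$ of $\mu$ after $O_{d,k,\lambda}(n\log(n/\varepsilon))$ steps;
\item there is an FPRAS for $Z_\lambda$ on $\Fam$.
\end{itemize}
There is an absolute constant $d_0$ such that for $d,k\ge d_0$ both statements hold for all $\lambda\le1.06\,\lambda_c$.
\end{theorem}

\begin{remark*}
For $d=2$ and $k=4$ we have $\lambda_c=1$. So the number of matchings in $3$-uniform hypergraphs of maximum degree $5$ has an FPRAS. This is the critical problem singled out in~\cite{SYZ}, where its logarithm was approximated. The hypothesis $k\ge2$ is necessary: for $k=1$ the problem is hard at every $\lambda>\lambda_c$, and the worst-case mixing time is already $\Omega(n^{3/2})$ at $\lambda_c$~\cite{JLY}.
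\end{remark*}

Above $\lambda_c$ even weak spatial mixing fails on $\Fam$, so Theorem~\ref{thm:main} cannot come from worst-case decay of correlation. We use \emph{spectral independence}~\cite{ALO}, measured by the largest eigenvalue $\eta_\HH(\lambda)$ of a normalized covariance matrix (see Section~\ref{sec:prelim}). The main step is an estimate \emph{below} the threshold.

\begin{proposition}\label{prop:sqrt}
Let $d\ge2$, $k\ge1$, $0<\theta<1$ and $\lambda\le\theta\lambda_c$. Every $\HH\in\Fam$ satisfies
\[
\eta_\HH(\lambda)\le1+\frac{7}{\sqrt{(1-\theta)(1-\theta/k)}}.
\]
\end{proposition}

Put $\theta=1-\delta$. For $k=1$ this is the familiar bound $O(1/\delta)$ of~\cite{CLV20}, but for $k\ge2$ it is $O(1/\sqrt\delta)$. The trickle-down method of Chen, Chen, Chen, Yin and Zhang~\cite{CCCYZ} lets one raise the activity by a factor of about $1+1/\eta_\HH$ while keeping $\eta_\HH$ bounded. Stepping back from $\lambda_c$ by $\delta$ therefore allows a step forward of order $\sqrt\delta$.

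To prove Proposition~\ref{prop:sqrt}, we perturb the activities along an eigenvector of the covariance matrix. For each edge we record both its largest and its smallest response over all sub-hypergraphs. The perturbation at an edge enlarges one of these one-sided influences and shrinks the other. To first order, these effects accumulate only if intersecting edges are perturbed with opposite signs, and three edges through one vertex cannot have pairwise opposite signs. We express this by a quadratic inequality at each vertex, which we then sum over the hypergraph. The summation uses finiteness, in the same spirit as the double counting behind the obstacle in~\cite{SYZ}.

For even $k$ the hardness threshold of~\cite{SYZ} is $2\lambda_c$. This end of the gap can also be moved when $d$ is large.

\begin{theorem}\label{thm:hard}
Let $k\ge2$ be even, and suppose that $\Delta=2\lfloor\frac{d+1}{k+1}\rfloor\ge4$. Unless NP$=$RP, there is no FPRAS for $Z_\lambda$ on $\Fam$ when
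\[
\lambda>\frac{4}{k(k+2)}\cdot\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}.
\]
For fixed $k$ and $d\to\infty$, the right-hand side is $\left(\frac{2k+2}{k+2}+o(1)\right)\lambda_c$.
\end{theorem}

\paragraph*{Discussion.}
Assume NP$\ne$RP and $d\ge2$.
\begin{itemize}
\item The uniqueness threshold is the computational threshold if and only if $k=1$. Thus no other choice of gadgets can get around the obstacle found in~\cite{SYZ}.
\item For even $k$ and large $d$, neither end of the previously known gap is the threshold. For $k=2$, for example, hardness begins no later than $(\frac32+o(1))\lambda_c$.
\item We do not close the gap. We conjecture that for odd $k$ there is an FPRAS for all $\lambda<\frac{2k}{k+1}\lambda_c$, which would match the hardness result of~\cite{SYZ}. Our constants are not fully optimized, but the argument here falls well short of this. Our algorithm is also randomized, and we do not know an FPTAS at or above $\lambda_c$.
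\end{itemize}

\paragraph*{Remark on exposition.}
We work with matchings throughout, whereas the proofs in~\cite{SYZ} are written for independent sets of the dual hypergraph. The letter $e$ denotes an edge, and $\ee$ is the base of the natural logarithm.

\paragraph*{Related works.}
Before~\cite{SYZ}, FPTASes for the number of matchings in $3$-uniform hypergraphs were known for maximum degree $3$~\cite{DKRS} and $4$~\cite{LiuLu}. For the hardcore model, polynomial mixing at the threshold itself was proved in~\cite{CCYZ} and sharpened in~\cite{JLY}.

The closest result beyond uniqueness is that of~\cite{CCCYZ}, which builds on~\cite{AKV} and was reproved in~\cite{GJMPPS}. It gives rapid mixing for the hardcore model when $\lambda<1/(-\lambda_{\min}-1)$, where $\lambda_{\min}$ is the least adjacency eigenvalue. Applied to line graphs, it covers $\lambda<1/d$ for hypergraphs in which any two edges share at most one vertex. On all of $\Fam$ it does not reach $\lambda_c$. Indeed, take the dual of a $(d+1)$-regular bipartite graph and repeat each edge $t=\lfloor(k+1)/2\rfloor$ times. The condition then reads $\lambda<1/(dt)$, and $1/(dt)\le 2/(dk)<\lambda_c$.

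Spectral independence without bounded total influence was established on trees in~\cite{CYYZ}, and for matchings in simple graphs of unbounded degree in~\cite{CCZ}. For a different hypergraph model, an FPTAS in the absence of strong spatial mixing was given in~\cite{BGGGS}. Our analysis of the recursion borrows two ideas: computing influences as derivatives of the tree recursion~\cite{CLV20}, and proving contraction in a suitable $\ell_q$ norm by H\"older's inequality~\cite{SSSY}.

\section{Preliminaries}\label{sec:prelim}

Fix $d\ge2$, $k\ge1$ and $\HH=(V,E)\in\Fam$ with $E\neq\varnothing$. Adding new vertices of degree one to the edges does not change the matchings, so we assume that every edge has exactly $d+1$ vertices. An \emph{incidence} is a pair $(e,x)$ with $x\in e\in E$. We regard each $K\subseteq E$ as a hypergraph in $\Fam$. For $S\subseteq V$, let $K-S$ be the set of edges of $K$ disjoint from $S$. In particular, $K-e$ omits all edges that meet $e$.

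Let $X_e$ indicate that $e$ belongs to a matching drawn from the Gibbs distribution of $K$, and let $p_e=\Ex_K X_e$. Then $0<p_e\le\lambda/(1+\lambda)$. Conditioning on $X_e=1$ leaves the Gibbs distribution of $K-e$, and conditioning on $X_e=0$ leaves that of $K\setminus\{e\}$. For $f\in\mathbb{R}^E$ put
\[
F=\sum_e f_eX_e,\qquad Q=\sum_e f_e^2X_e .
\]

\begin{definition}
$\eta_\HH(\lambda)$ is the least $\eta$ such that $\Var_K F\le\eta\,\Ex_KQ$ at activity $\lambda$, for all $K\subseteq E$ and all $f$.
\end{definition}

Thus $\eta_\HH(\lambda)$ is the maximum, over nonempty $K$, of the largest eigenvalue of $\mathrm{diag}(p)^{-1}\Cov_K(X)$. It is continuous in $\lambda$. For $\eta=\eta_\HH(\lambda)$ there are a set $K$ and a nonzero $f\in\mathbb{R}^K$ with
\begin{equation}\label{eq:eigen}
\Cov_K(F,X_e)=\eta\,p_ef_e\qquad\text{for all }e\in K.
\end{equation}

The \emph{Glauber dynamics} repeatedly picks a uniformly random edge $e$ and resamples $X_e$ given all other edges. It is the Glauber dynamics of the hardcore model on the line graph of $\HH$. We use the following case of a theorem of Chen, Liu and Vigoda. Their connectivity and marginal-boundedness hypotheses always hold for the hardcore model at bounded degree and fixed activity.

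\begin{theorem}[{\cite[Theorem 1.12]{CLV21}}]\label{thm:clv}
Consider the hardcore model with activity $\lambda$ on an $n$-vertex graph of maximum degree at most $\Delta$. Suppose that, after any feasible pinning of a set of vertices, the correlation matrix of the non-constant occupation variables has largest eigenvalue at most $\eta$. Then the Glauber dynamics has $\varepsilon$-mixing time $O_{\Delta,\lambda,\eta}(n\log(n/\varepsilon))$.
\end{theorem}

Three constants depending on $d$ are used throughout:
\[
q=\frac{2d}{d-1},\qquad \alpha=1-\frac1q=\frac{d+1}{2d},\qquad c=1-\frac dq\log\frac d{d-1}.
\]
Since $(d-1)\log\frac d{d-1}<1$, we have $c>\frac12>\frac1q$.

For a vector $a=(a_x)_{x\in e}$ indexed by the $d+1$ vertices of an edge, let $\langle a\rangle$ be the average of its entries, let $\|a\|_r=\langle|a|^r\rangle^{1/r}$, and put
\[
(Na)_x=\frac1d\sum_{y\in e\setminus\{x\}}a_y .
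\]
Powers of vectors and inequalities between vectors are taken entrywise.

\section{One-sided influences and the tree recursion}\label{sec:recursion}

In this section we turn an eigenvector into a nonnegative solution of a system of local inequalities. Fix $0<\theta<1$ and $\lambda\le\theta\lambda_c$, and let
\begin{equation}\label{eq:C}
C=\min\left\{7,\ q(d+1)\,c\,k\lambda_c\,\theta^\alpha\right\}.
\end{equation}

\begin{theorem}\label{thm:system}
Suppose that $f$ satisfies~\eqref{eq:eigen} with $K=E$ and $\eta>1$. There are numbers $u^+_{e,x},u^-_{e,x}\ge0$, indexed by the incidences, with the following property. Put
\begin{equation}\label{eq:a}
a^\pm_{e,x}=\frac1k\sum_{e'\ni x,\ e'\ne e}u^\pm_{e',x}.
\end{equation}
Then for every edge $e$ and both choices of sign, the vectors $u^\pm_e=(u^\pm_{e,x})_{x\in e}$ and $a^\pm_e=(a^\pm_{e,x})_{x\in e}$ satisfy
\begin{align}
u^\pm_e&\le\theta\,Na^\mp_e\pm qf_e\,(u^\pm_e)^\alpha,\label{eq:step}\\
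\pm qf_e&\le\frac{C}{\eta-1}\left(\theta\|a^\mp_e\|_2\right)^{1/q}.\label{eq:root}
\end{align}
\end{theorem}

The point of~\eqref{eq:step} is that $f_e$ enters its two instances with opposite signs.

\subsection{The recursion}

Give each edge $e$ the activity $\lambda\ee^{sf_e}$, and let $Z(K)$ be the resulting partition function of $K$. For $e\notin K$ define
\[
R(e,K)=\lambda\ee^{sf_e}\,\frac{Z(K-e)}{Z(K)},\qquad g(e,K)=\frac{\partial}{\partial s}\log R(e,K)\Big|_{s=0}.
\]
So $R(e,K)$ is the ratio $p_e/(1-p_e)$ in the hypergraph $K\cup\{e\}$.

List the vertices of $e$ as $y_0,\dots,y_d$ in any order. Let $K_i=K-\{y_0,\dots,y_{i-1}\}$, and let $E_i$ be the set of edges of $K_i$ that contain $y_i$. Then $|E_i|\le k$. Splitting the matchings of $K_i$ according to the edge that covers $y_i$ gives
\[
\frac{Z(K_i)}{Z(K_{i+1})}=1+\rho_i,\qquad\text{where }\ \rho_i=\sum_{e'\in E_i}R(e',K_{i+1}).
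\]
Multiply these identities and differentiate. At $s=0$, where all quantities are evaluated from now on, we get
\begin{equation}\label{eq:rec}
R(e,K)=\lambda\prod_{i=0}^d\frac1{1+\rho_i},\qquad g(e,K)=f_e+\sum_{i=0}^d\Gamma_i,
\end{equation}
where
\[
\Gamma_i=-\frac1{1+\rho_i}\sum_{e'\in E_i}R(e',K_{i+1})\,g(e',K_{i+1}).
\]
The first identity in~\eqref{eq:rec} is one step of the self-avoiding walk recursion of~\cite{Weitz,SYZ}.

For $0<R\le\lambda$ define the weight
\[
\psi(R)=c+\frac1q\log\frac\lambda R=1+\frac1q\left(\log\frac\lambda R-d\log\frac d{d-1}\right)>0.
\]
Apply $1+z\le\ee^z$ to the second expression, and then to the first using $1/q\le c$. This gives
\begin{equation}\label{eq:psi}
R\,\psi(R)^q\le\lambda\Big(\frac{d-1}d\Big)^d\le\frac\theta{k(d-1)},\qquad R\,\psi(R)\le c\lambda .
\end{equation}
The \emph{one-sided influences} at an incidence $(e,x)$ are
\begin{equation}\label{eq:u}
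u^\pm_{e,x}=\max_{K\subseteq E-\{x\}}\left(\frac{\max\{\pm g(e,K),0\}}{\psi(R(e,K))}\right)^{q},
\end{equation}
and $a^\pm$ is given by~\eqref{eq:a}. Because the maximum runs over all sub-hypergraphs, cycles and overlapping edges in $\HH$ will need no separate treatment.

\subsection{Bounding one step}

For $\rho\ge0$ let
\[
\omega(\rho)=(d-1)\rho\left(\frac d{(d-1)(1+\rho)}\right)^{1/\alpha}.
\]

\begin{lemma}\label{lem:gamma}
For $0\le i\le d$ and both signs,
\[
\pm\Gamma_i\le\frac1d\,\omega(\rho_i)^\alpha\big(\theta a^\mp_{e,y_i}\big)^{1/q}
\qquad\text{and}\qquad
\pm\Gamma_i\le c\,k\lambda\,\big(a^\mp_{e,y_i}\big)^{1/q}.
\]
\end{lemma}

\begin{proof}
For $e'\in E_i$ write $R_{e'}=R(e',K_{i+1})$. We have $e'\ne e$ and $K_{i+1}\subseteq E-\{y_i\}$, so by~\eqref{eq:u},
\[
\pm\Gamma_i\le\frac1{1+\rho_i}\sum_{e'\in E_i}R_{e'}\psi(R_{e'})\big(u^\mp_{e',y_i}\big)^{1/q}.
\]
By H\"older's inequality and the first bound in~\eqref{eq:psi}, the right-hand side is at most
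\[
\frac{\rho_i^\alpha}{1+\rho_i}\Big(\sum_{e'\in E_i}R_{e'}\psi(R_{e'})^q\,u^\mp_{e',y_i}\Big)^{1/q}
\le\frac{\rho_i^\alpha}{1+\rho_i}\Big(\frac{\theta a^\mp_{e,y_i}}{d-1}\Big)^{1/q},
\]
which is the first claim. The second follows from $R\psi(R)\le c\lambda$, $|E_i|\le k$ and the concavity of $u\mapsto u^{1/q}$.
\end{proof}

\begin{lemma}\label{lem:tangent}
For all $\rho\ge0$ we have $\ \alpha\,\omega(\rho)\le\alpha+\frac dq\log\frac{(d-1)(1+\rho)}d$.
\end{lemma}

\begin{proof}
Let $t=\log\frac{(d-1)(1+\rho)}d$ and $\beta=1/\alpha\in(1,2)$. Then $\omega(\rho)=h(t)$, where
\[
h(t)=d\,\ee^{(1-\beta)t}-(d-1)\ee^{-\beta t},\qquad h(0)=1,\qquad h'(0)=d-\beta>0.
\]
The function $\ee^{\beta t}h'(t)$ decreases to $-\infty$, so $h'$ changes sign once, at some $t^*>0$. Also $h''+(\beta-1)h'=-(d-1)\beta\ee^{-\beta t}<0$. Hence $h$ is concave on $(-\infty,t^*]$ and decreasing afterwards. It follows that $h(t)\le1+(d-\beta)t$ for all $t$. Finally, $\alpha(d-\beta)=\frac{d-1}2=\frac dq$.
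\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
We first prove~\eqref{eq:step} at an incidence $(e,x)$. It is trivial if $u^\pm_{e,x}=0$, so suppose that $U=(u^\pm_{e,x})^{1/q}>0$. Let $K$ attain the maximum in~\eqref{eq:u}, and use~\eqref{eq:rec} with $y_0=x$. Then $\rho_0=\Gamma_0=0$, and
\[
\pm g(e,K)=(1+z)U,\qquad\text{where }\ z=\frac1q\sum_{i=1}^d\log\frac{(d-1)(1+\rho_i)}d .
\]
The weighted AM--GM inequality gives $\omega^\alpha(\theta a)^{1/q}\le\alpha\omega U+\theta a/(qU^{q-1})$ for all $\omega,a\ge0$. With Lemmas~\ref{lem:gamma} and~\ref{lem:tangent} this yields
\[
(1+z)U=\pm f_e\pm\sum_{i=1}^d\Gamma_i\le\pm f_e+(\alpha+z)U+\frac{\theta\,(Na^\mp_e)_x}{qU^{q-1}}.
\]
The terms $zU$ cancel and $1-\alpha=1/q$. Multiplying by $qU^{q-1}$ gives~\eqref{eq:step}.

For~\eqref{eq:root} we may assume $\pm f_e>0$. Use~\eqref{eq:rec} with $K=E\setminus\{e\}$. The derivative of $p_e$ in $s$ equals both $\Cov_E(F,X_e)$ and $p_e(1-p_e)g(e,K)$. So~\eqref{eq:eigen} gives $\pm g(e,K)=\eta|f_e|/(1-p_e)\ge\eta|f_e|$, and therefore
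\begin{equation}\label{eq:rootsum}
(\eta-1)\,q|f_e|\le q\sum_{i=0}^d(\pm\Gamma_i).
\end{equation}
Note that $\langle a^{1/q}\rangle\le\|a\|_2^{1/q}$ for $a\ge0$. The second bound of Lemma~\ref{lem:gamma}, with $\lambda\le\theta\lambda_c$, now gives~\eqref{eq:root} with the second constant in~\eqref{eq:C}.

The first bound of Lemma~\ref{lem:gamma} gives~\eqref{eq:root} with the constant $\frac{2(d+1)}{d-1}\max_i\omega(\rho_i)^\alpha$. We check that this is less than $7$. With $r=(d-1)\rho_i$,
\[
\omega(\rho_i)^\alpha=\frac{d\,r^\alpha}{d-1+r},\qquad r\le(d-1)k\lambda_c=\Big(\frac d{d-1}\Big)^d .
\]
For $d=2$ the fraction is largest at $r=3$, so the constant is at most $3^{7/4}<7$. For $d\ge3$ use $d-1+r\ge d\,r^{1/d}$. The fraction is then at most $r^{1/q}\le(\frac d{d-1})^{(d-1)/2}<\sqrt\ee$, so the constant is at most $4\sqrt\ee<7$.
\end{proof}

\section{Spectral independence}\label{sec:SI}

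The goal of this section is the following bound, which is uniform in the hypergraph.

\begin{theorem}\label{thm:SI}
Let $d,k\ge2$ and $\HH\in\Fam$. Then $\eta_\HH(\lambda)<2005$ for all $\lambda\le1.002\lambda_c$. If $d,k\ge d_0$, then $\eta_\HH(\lambda)<1061$ for all $\lambda\le1.06\lambda_c$.
\end{theorem}

\subsection{Below the threshold}

We show that the system of Theorem~\ref{thm:system} has no solution with $f\ne0$ when $\eta$ is large. The tool is the quadratic form
\[
\Phi(u,a)=(u-a)\Big(a+\frac uk\Big)=\frac{u^2}k+\Big(1-\frac1k\Big)ua-a^2,
\]
which is increasing in $u$ for $u,a\ge0$. Its sum around every vertex will be nonnegative. Its sum around every edge will be nonpositive, because of the following condition on five real numbers.

\begin{definition}
A pair $(\theta,\tau)$ with $0<\theta<1$ and $\tau>0$ is \emph{admissible} if $\Phi(u,a)+\Phi(v,b)<0$ whenever $u,v,a,b,\kappa\ge0$, $(a,b)\ne(0,0)$, and
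\begin{equation}\label{eq:scalar}
u\le\theta b+\kappa u^\alpha,\qquad v+\kappa v^\alpha\le\theta a,\qquad\kappa\le\tau(\theta b)^{1/q}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:adm}
If $(\theta,\tau)$ is admissible and $\lambda\le\theta\lambda_c$, then $\eta_\HH(\lambda)\le1+C/\tau$, with $C$ as in~\eqref{eq:C}.
\end{proposition}

The next lemma passes from vectors to their norms.

\begin{lemma}\label{lem:norm}
Let $u,a\in\mathbb{R}^{d+1}$ be nonnegative and let $\kappa\ge0$.
\begin{enumerate}
\item If $u\le\theta Na+\kappa u^\alpha$, then $\|u\|_2\le\theta\|a\|_2+\kappa\|u\|_2^\alpha$.
\item If $u+\kappa u^\alpha\le\theta Na$, then $\|u\|_2+\kappa\|u\|_2^\alpha\le\theta\|a\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\|Na\|_4\le\|a\|_2$. We may assume $\langle a\rangle=1$. Then $Na=1+w$, where $w=(1-a)/d$ satisfies $\langle w\rangle=0$ and $w\le\frac12$. Hence $4\langle w^3\rangle\le2\langle w^2\rangle$. Also $\langle w^4\rangle\le(d+1)\langle w^2\rangle^2$. As $d\ge2$,
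\[
\|Na\|_4^4\le1+8\langle w^2\rangle+(d+1)\langle w^2\rangle^2\le\big(1+d^2\langle w^2\rangle\big)^2=\|a\|_2^4 .
\]
Part 1 now follows from the triangle inequality, since $\|Na\|_2\le\|Na\|_4$ and $\|u^\alpha\|_2\le\|u\|_2^\alpha$.

For part 2 we may assume $r=\|u\|_2>0$. Put $\hat u=u/r$. By the weighted AM--GM inequality,
\[
\theta Na\ge r\hat u+\kappa r^\alpha\hat u^\alpha\ge(r+\kappa r^\alpha)\,\hat u^\sigma,\qquad\text{where }\ \sigma=\frac{r+\alpha\kappa r^\alpha}{r+\kappa r^\alpha}\ge\frac12 .
\]
Take $4$-norms and use $\|\hat u^\sigma\|_4=\|\hat u\|_{4\sigma}^\sigma\ge\|\hat u\|_2^\sigma=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
Suppose that $\eta=\eta_\HH(\lambda)>1+C/\tau$. Choose $K$ and $f\ne0$ as in~\eqref{eq:eigen}. Replacing $\HH$ by $K$, we may assume $K=E$. Let $u^\pm,a^\pm$ be given by Theorem~\ref{thm:system}. We evaluate in two ways the finite sum
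\[
\Sigma=\sum_{(e,x)}\Big(\Phi(u^+_{e,x},a^+_{e,x})+\Phi(u^-_{e,x},a^-_{e,x})\Big).
\]

Fix a vertex $x$ and a sign, and let $S=\sum_{e\ni x}u^\pm_{e,x}$. By~\eqref{eq:a} we have $a^\pm_{e,x}+u^\pm_{e,x}/k=S/k$ for each $e\ni x$. So
\[
\sum_{e\ni x}\Phi(u^\pm_{e,x},a^\pm_{e,x})=\frac Sk\sum_{e\ni x}\big(u^\pm_{e,x}-a^\pm_{e,x}\big)=\frac{S^2}k\Big(1-\frac{\deg x-1}k\Big)\ge0 .
\]
Hence $\Sigma\ge0$.

Now fix an edge $e$. Suppose that $f_e\ge0$; otherwise exchange the two signs. Put
\[
\kappa=qf_e,\quad u=\|u^+_e\|_2,\quad v=\|u^-_e\|_2,\quad a=\|a^+_e\|_2,\quad b=\|a^-_e\|_2 .
\]
These numbers satisfy~\eqref{eq:scalar}, by~\eqref{eq:step}, Lemma~\ref{lem:norm} and~\eqref{eq:root}. By the Cauchy--Schwarz inequality, the incidences of $e$ contribute at most $(d+1)(\Phi(u,a)+\Phi(v,b))$ to $\Sigma$. This is negative if $(a,b)\ne(0,0)$. If $a=b=0$, then~\eqref{eq:scalar} forces $f_e=0$ and $u=v=0$, so the contribution is zero. Some edge has $f_e\ne0$, so $\Sigma<0$, a contradiction.
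\end{proof}

\paragraph*{Calculation of the constants.}
It remains to find admissible pairs.

\begin{lemma}\label{lem:pairs}
The pair $(\theta,\tau)$ is admissible in each of the following cases:
\begin{enumerate}
\item $\tau^2<(1-\theta)(1-\theta/k)$;
\item $\theta=0.935$, $\tau=0.356$, and $d$ and $k$ both exceed a sufficiently large absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume~\eqref{eq:scalar} and write $W=\Phi(u,a)+\Phi(v,b)$. If $b=0$, then $\kappa=u=0$ and $v\le\theta a$, so $W=v^2/k-a^2<0$.

Let $b>0$. Since $\Phi$ increases in its first argument and $\alpha<1$, we may increase $u$ and $v$ until the first two conditions in~\eqref{eq:scalar} are equalities. Then $u>0$. Multiplying $u,v,a,b$ by $r>0$ and $\kappa$ by $r^{1/q}$ preserves both~\eqref{eq:scalar} and the sign of $W$. So we may assume
\[
u=1,\qquad\theta b=1-\kappa,\qquad\theta a=v+\kappa v^\alpha,\qquad\kappa\le\tau(1-\kappa)^{1/q}.
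\]
In particular $\kappa<1$ and $\kappa\le\tau$. In these variables,
\begin{equation}\label{eq:W}
-\theta^2W=(v+\kappa v^\alpha)^2+(1-\kappa)^2-\frac{\theta^2}k(1+v^2)-\theta\Big(1-\frac1k\Big)\big(2v+\kappa(v^\alpha-v)\big).
\end{equation}
If $v\ge1$, the first two terms sum to at least $1+v^2$, and $2v+\kappa(v^\alpha-v)\le1+v^2$. Since $\theta<1$, this gives $W<0$. So assume $v\le1$.

\emph{Case 1.} Put $T_+=\theta/(1-\kappa)$ and $T_-=\theta/(1+\kappa)$. Then $u=T_+b$, and $v\le T_-a$ because $v^\alpha\ge v$. Therefore
\[
-kW\ge(k-T_-^2)a^2-(k-1)(T_++T_-)ab+(k-T_+^2)b^2 .
\]
Here $k-T_-^2>0$, and
\[
4(k-T_-^2)(k-T_+^2)-(k-1)^2(T_++T_-)^2=4(k+T_+T_-)^2-(k+1)^2(T_++T_-)^2 .
\]
So the form is positive definite if $2(k+T_+T_-)>(k+1)(T_++T_-)$. After multiplying by $(1-\kappa^2)/2$, this condition becomes $k\kappa^2<(1-\theta)(k-\theta)$. It holds because $\kappa\le\tau$.

\emph{Case 2.} We have $q\to2$ as $d\to\infty$, and $0.356\sqrt{0.7}<0.3$. So for large $d$ the constraint on $\kappa$ forces $\kappa\le0.3$. The right-hand side of~\eqref{eq:W} is continuous in $(v,\kappa,\alpha,1/k)$ on the compact set $[0,1]\times[0,0.3]\times[\frac12,1]\times[0,1]$. It is therefore enough to show that it is positive when $\alpha=\frac12$ and $1/k=0$.

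Put $\xi=\sqrt v$ and $t=\xi+\kappa-1$, and let $A=\xi(1+t)\ge0$ and $B=1-\kappa\ge0.7$. The expression in question is $G=A^2+B^2-\theta(A+B\xi^2)$. It is positive if $\xi=0$. In general $A-B=(1+\xi)t$ and $A+B\xi^2=2AB+\kappa\xi(t+\kappa)$, so
\begin{align*}
G&=(1+\xi)^2t^2+2(1-\theta)AB-\theta\kappa\xi(t+\kappa)\\
&\ge\xi\left[4t^2+(0.091-\theta\kappa)\,t+(0.091-\theta\kappa^2)\right].
\end{align*}
In the bracket, the coefficient of $t$ has absolute value below $0.19$, and the constant term exceeds $0.006$. As $0.19^2<16\cdot0.006$, the bracket is positive.
\end{proof}

Proposition~\ref{prop:sqrt} follows from Proposition~\ref{prop:adm} and the first case of Lemma~\ref{lem:pairs}, by letting $\tau^2$ increase to $(1-\theta)(1-\theta/k)$.

For the second case, note that $q\to2$, $c\to\frac12$, $\alpha\to\frac12$ and $(d+1)k\lambda_c\to\ee$ as $d\to\infty$, and that none of these quantities depends on $k$. Since $\ee\sqrt{0.935}<2.63<7.4\cdot0.356$, there is an absolute constant $d_0$ such that
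\begin{equation}\label{eq:large}
\eta_\HH(\lambda)\le8.4\qquad\text{whenever }d,k\ge d_0\text{ and }\lambda\le0.935\lambda_c .
\end{equation}

\subsection{Crossing the threshold}

The next lemma is a variant of the trickle-down theorem for field dynamics in~\cite{CCCYZ}. That theorem starts from activity zero, whereas we start from a positive activity. We give a direct proof.

\begin{lemma}\label{lem:trickle}
Let $0<\lambda_0<\Lambda$. If $\eta_\HH(\lambda_0)<\frac\Lambda{\Lambda-\lambda_0}$, then $\eta_\HH(\lambda)<\frac\Lambda{\Lambda-\lambda}$ for all $\lambda\in[\lambda_0,\Lambda)$.
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ such that $w(\lambda)=\gamma\Lambda/(\Lambda-\lambda)$ satisfies $\eta_\HH(\lambda_0)<w(\lambda_0)$. Note that
\[
\lambda w'=w^2/\gamma-w>w^2-w .
\]
We show that $\eta_\HH<w$ on $[\lambda_0,\Lambda)$. If not, there is a first $\lambda_1>\lambda_0$ at which the two functions are equal, with common value $\eta$. Take $K$ and $f\ne0$ satisfying~\eqref{eq:eigen} at $\lambda_1$, and let
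\[
D(\lambda)=\Var_KF-w(\lambda)\,\Ex_KQ,
\]
with the moments taken at activity $\lambda$. Then $D<0$ on $[\lambda_0,\lambda_1)$ and $D(\lambda_1)=0$, so $D'(\lambda_1)\ge0$.

From here on all moments are taken at $\lambda_1$. The variable $Y=(F-\Ex_KF)^2-\eta Q$ has mean zero. The derivative of an expectation with respect to $\log\lambda$ is a covariance with $\sum_eX_e$. Hence
\[
\lambda_1D'(\lambda_1)=\sum_{e\in K}p_e\,\Ex_K[Y\mid X_e=1]-\lambda_1w'(\lambda_1)\,\Ex_KQ .
\]
By~\eqref{eq:eigen} we have $\Ex_K[F\mid X_e=1]-\Ex_KF=\eta f_e$. Therefore
\[
\Ex_K[Y\mid X_e=1]=\big(\Var_{K-e}F-\eta\,\Ex_{K-e}Q\big)+(\eta^2-\eta)f_e^2\le(\eta^2-\eta)f_e^2,
\]
where the last step is the definition of $\eta=\eta_\HH(\lambda_1)$. It follows that
\[
\lambda_1D'(\lambda_1)\le\big(\eta^2-\eta-\lambda_1w'(\lambda_1)\big)\,\Ex_KQ<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SI}]
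Take $\theta=0.9975$ and $\lambda_0=\theta\lambda_c$. For $k\ge2$ we have $(1-\theta)(1-\theta/k)>1/800$. So Proposition~\ref{prop:sqrt} gives $\eta_\HH(\lambda)\le1+7\sqrt{800}<200$ for all $\lambda\le\lambda_0$. With $\Lambda=1.0025\lambda_c$ we have $\Lambda/(\Lambda-\lambda_0)=200.5$. Lemma~\ref{lem:trickle} then gives $\eta_\HH(\lambda)<2005$ for $\lambda_0\le\lambda\le1.002\lambda_c$.

For $d,k\ge d_0$, start instead from~\eqref{eq:large} with $\lambda_0=0.935\lambda_c$, and take $\Lambda=1.061\lambda_c$. Then $\Lambda/(\Lambda-\lambda_0)>8.42$, so $\eta_\HH(\lambda)<1061$ for all $\lambda\le1.06\lambda_c$.
\end{proof}

\section{Approximation algorithms and inapproximability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The line graph of $\HH$ has maximum degree at most $k(d+1)$. After a feasible pinning, the non-constant variables follow the Gibbs distribution of some $K\subseteq E$. There $\Var X_e=p_e(1-p_e)\ge p_e/(1+\lambda)$. So the largest eigenvalue of their correlation matrix is at most $(1+\lambda)\eta_\HH(\lambda)$. Theorems~\ref{thm:SI} and~\ref{thm:clv} now give the mixing bound.

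Counting reduces to sampling in the standard way~\cite{JVV}. Write $E=\{e_1,\dots,e_n\}$. Then $1/Z_\lambda(\HH)=\prod_{i=1}^n\pi_i$, where $\pi_i\ge1/(1+\lambda)$ is the probability that $X_{e_i}=0$ in the hypergraph $\{e_1,\dots,e_i\}$. Each of these hypergraphs lies in $\Fam$. So the Glauber dynamics estimates each $\pi_i$ within relative error $\varepsilon/(4n)$, with failure probability at most $1/(4n)$, in time polynomial in $n$ and $1/\varepsilon$. The reciprocal of the product of the estimates is the required approximation.
\end{proof}

\paragraph*{Inapproximability.}
Sly and Sun~\cite{SlySun} proved that for $\Delta\ge3$ and $\lambda'>(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$, the hardcore partition function $Z^{\mathrm{IS}}_{\lambda'}(G)$ has no FPRAS on $\Delta$-regular graphs unless NP$=$RP. The reduction in~\cite{SYZ} replaces each vertex of $G$ by $\lfloor(k+1)/2\rfloor$ parallel edges. For even $k$ this leaves one unit of degree unused at every vertex of the hypergraph. We use it by replacing the parallel edges with a grid.

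\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $j=k/2$, and let $G$ be a $\Delta$-regular graph. Since $\Delta$ is even, we can orient $G$ so that every vertex has $\Delta/2$ incoming and $\Delta/2$ outgoing arcs. For each vertex $v$ of $G$ take a grid $B_v$ with $j$ rows and $j+1$ columns. The cells of these grids are the edges of $\HH$. The vertices of $\HH$ are the triples consisting of an arc $v\to w$, a row of $B_v$ and a column of $B_w$. Such a vertex belongs to the cells of that row and of that column.

Every vertex has degree $(j+1)+j=k+1$. A cell of $B_v$ contains $j+1$ vertices for each arc leaving $v$, and $j$ vertices for each arc entering $v$. Its size is thus $(k+1)\Delta/2\le d+1$. Hence $\HH\in\Fam$.

Cells of two different grids $B_v$ and $B_w$ intersect exactly when $v$ and $w$ are adjacent. Two cells of one grid intersect exactly when they share a row or a column. A matching of $\HH$ therefore consists of an independent set $I$ of $G$ and, for each $v\in I$, a nonempty set of cells of $B_v$ in distinct rows and columns. So $Z_\lambda(\HH)=Z^{\mathrm{IS}}_{\lambda'}(G)$, where
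\[
\lambda'=\sum_{i=1}^j\binom ji\binom{j+1}i\,i!\,\lambda^i\ \ge\ \frac{k(k+2)}4\,\lambda\ >\ \frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}.
\]
The theorem of Sly and Sun gives the hardness claim. For fixed $k$ and $d\to\infty$, the last fraction is asymptotic to $\ee/\Delta\sim\ee(k+1)/(2d)$, while $\lambda_c\sim\ee/(kd)$. This gives the stated asymptotics.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKV} N.~Anari, F.~Koehler and T.-D.~Vuong. Trickle-down in localization schemes and applications. In \emph{STOC}, 2024.

\bibitem{ALO} N.~Anari, K.~Liu and S.~Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. In \emph{FOCS}, 2020. arXiv:2001.00303.

\bibitem{BGKNT} M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali. Simple deterministic approximation algorithms for counting matchings. In \emph{STOC}, 2007.

\bibitem{BGGGS} I.~Bez\'akov\'a, A.~Galanis, L.~A.~Goldberg, H.~Guo and D.~\v{S}tefankovi\v{c}. Approximation via correlation decay when strong spatial mixing fails. \emph{SIAM J. Comput.} 48, 2019.

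\bibitem{CCCYZ} X.~Chen, Z.~Chen, Z.~Chen, Y.~Yin and X.~Zhang. Rapid mixing on random regular graphs beyond uniqueness. arXiv:2504.03406, 2025.

\bibitem{CCYZ} X.~Chen, Z.~Chen, Y.~Yin and X.~Zhang. Rapid mixing at the uniqueness threshold. arXiv:2411.03413, 2024.

\bibitem{CCZ} X.~Chen, Z.~Chen and X.~Zhang. Degree-free spectral independence for log-concave Holant measures. arXiv:2609.18835, 2026.

\bibitem{CYYZ} X.~Chen, X.~Yang, Y.~Yin and X.~Zhang. Spectral independence beyond total influence on trees and related graphs. arXiv:2404.04668, 2024.

\bibitem{CLV20} Z.~Chen, K.~Liu and E.~Vigoda. Rapid mixing of Glauber dynamics up to uniqueness via contraction. In \emph{FOCS}, 2020.

\bibitem{CLV21} Z.~Chen, K.~Liu and E.~Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. In \emph{STOC}, 2021. Full version: arXiv:2011.02075.

\bibitem{DKRS} A.~Dudek, M.~Karpinski, A.~Ruci\'nski and E.~Szyma\'nska. Approximate counting of matchings in $(3,3)$-hypergraphs. arXiv:1402.6190, 2014.

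\bibitem{GSV} A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models. \emph{Combin. Probab. Comput.} 25, 2016.

\bibitem{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller. A simple proof of rapid mixing on random regular graphs beyond uniqueness. arXiv:2606.27545, 2026.

\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.} 25, 1972.

\bibitem{JS} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.

\bibitem{JVV} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.

\bibitem{JLY} Z.~Ju, J.~Liu and Y.~Yin. Fine-grained complexity across the computational phase transition. arXiv:2611.02702, 2026.

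\bibitem{LiuLu} J.~Liu and P.~Lu. FPTAS for counting monotone CNF. In \emph{SODA}, 2015.

\bibitem{SSSY} A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c} and Y.~Yin. Spatial mixing and the connective constant: optimal bounds. \emph{Probab. Theory Related Fields} 168, 2017. arXiv:1410.2595.

\bibitem{Sly} A.~Sly. Computational transition at the uniqueness threshold. In \emph{FOCS}, 2010.

\bibitem{SlySun} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.} 42, 2014.

\bibitem{SYZ} R.~Song, Y.~Yin and J.~Zhao. Counting hypergraph matchings up to uniqueness threshold. \emph{Inform. and Comput.} 266, 2019. arXiv:1503.05812.

\bibitem{Weitz} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, 2006.

\end{thebibliography}

\end{document}
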